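\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cp}{\mathrm{Cap}_{q,N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}

\begin{document}

\title{Quasi-sure Gaussian Rough Paths without Covariance Assumptions and Exact Asymptotics for Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
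\maketitle

\begin{abstract}
We show that if the lifted piecewise linear approximations of a continuous Gaussian process converge with positive probability, then they converge quasi-surely, and the limit satisfies a large deviation principle (LDP) for every $(q,N)$-capacity. Nothing is assumed about the covariance. The rate function is unchanged when $N$ grows as $o(\eps^{-2}/\log\eps^{-1})$, and we compute how it changes at the critical order. We then go beyond the logarithmic scale. For a class of events which includes exits from rough path balls and transversal exits of solutions to rough differential equations, the capacity is asymptotic to $\kappa_{q,N}(2\log\PP^{-1})^{N/2}\PP^{1/q}$, where $\PP$ is the probability of the event and $\kappa_{q,N}$ is an explicit universal constant.
\end{abstract}

\section{Introduction}

In Lyons' theory \cite{Lyons}, a differential equation driven by a Gaussian process is solved pathwise once the process has been lifted to a rough path. The canonical lifting is the limit of the liftings of piecewise linear interpolations. It was constructed by Coutin and Qian \cite{CQ} for a class containing fractional Brownian motion with Hurst parameter above $1/4$, by Friz and Victoir \cite{FV10} for covariances of finite $\rho$-variation with $\rho<2$, and by Gassiat and Klose \cite{GK} from complementary Young regularity. LDPs for the law of the lifting are due to Ledoux, Qian and Zhang \cite{LQZ}, Millet and Sanz-Sol\'e \cite{MS}, and Friz and Victoir \cite{FV07}.

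We use the following notation; see \cite{FV} for background. Fix $p>1$ and let $n=[p]$. For $1\le k\le n$, let $E_k$ be the Banach space of continuous maps $\bx^k$ from $\{0\le s\le t\le1\}$ to $(\R^d)^{\otimes k}$ which vanish on the diagonal and have finite norm
\[
\|\bx^k\|=\sup_{(t_l)}\Big(\sum_l|\bx^k_{t_{l-1},t_l}|^{p/k}\Big)^{k/p}.
\]
Give $E=E_1\oplus\dots\oplus E_n$ the maximum norm. A continuous path of bounded variation is lifted to $E$ by its first $n$ iterated integrals. The closure of these liftings is the space $G\Omega_p$ of \emph{geometric $p$-rough paths}, and the $p$-variation metric is $\|\bx-\bx'\|$. The \emph{dilation} is $\delta_s\bx=(s\bx^1,\dots,s^n\bx^n)$.

Malliavin's capacities $\Cp$ \cite{Malliavin} measure sets more finely than the Gaussian measure does. Quasi-sure existence of the Brownian rough path was proved by Inahama \cite{In06} and Aida \cite{Aida}, among others, and was applied to pinned diffusions in \cite{In15}. LDPs for capacities go back to Yoshida \cite{Yoshida} and Gao and Ren \cite{GR}; see also Li and Qian \cite{LiQ}. The closest work to ours is that of Boedihardjo, Geng and Qian \cite{BGQ}. For processes with independent components satisfying the Coutin--Qian conditions, they proved quasi-sure convergence of the dyadic approximations and an LDP for each fixed capacity. Finer estimates, up to constant or logarithmic factors, are known for the $(2,1)$-capacity of particular Brownian events \cite{CKS,KLM}.

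Our first aim is to remove the hypotheses on the process from both theorems of \cite{BGQ}. Theorem \ref{thm:exist} shows that, for any Gaussian process and any sequence of partitions, the approximations converge either with probability zero or quasi-surely. In the second case the LDP for capacities always holds. Theorem \ref{thm:ldp} proves this and also finds how fast $N$ may grow as the noise parameter $\eps$ tends to zero.

For fixed $N$, an LDP cannot distinguish $\Cp$ from $\PP^{1/q}$. Our second and main aim is to compare the two exactly. Let $\boldsymbol w$ be the Gaussian rough path, and let $a$ be the infimum of the rate function over the closure of a set $A\subset G\Omega_p$. Theorem \ref{thm:exact} gives
\begin{equation}\label{eq:intro}
\Cp\{\delta_\eps\boldsymbol w\in A\}\sim\kappa_{q,N}\Big(\frac{\sqrt{2a}}{\eps}\Big)^{N}\PP\{\delta_\eps\boldsymbol w\in A\}^{1/q},
\end{equation}
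where, with $q'=q/(q-1)$,
\begin{equation}\label{eq:kappa}
\kappa_{q,N}=\frac{(N-1)!}{(q-1)^{N-1/q}\,\Gamma\big((N-1)q'+1\big)^{1/q'}}.
\end{equation}
The lower bound in \eqref{eq:intro} holds for every Borel set whose probability is not superexponentially small. The upper bound needs a first order condition at the minimisers of the rate function, which we call flatness, and it can fail without this condition. The minimisers need not be isolated or non-degenerate, so \eqref{eq:intro} applies even when no asymptotic formula for the probability is known. We are not aware of an earlier result of this kind, even for Brownian motion.

Several ideas are borrowed. The use of Ornstein--Uhlenbeck smoothing to bound capacities is classical \cite{Sugita,FdLP,Yoshida}. Treating the lifting as a Banach space valued Gaussian polynomial follows \cite{FV07}, which builds on work of Borell and Ledoux (see \cite{Ledoux}). Exponentially good approximation in capacity is the scheme of \cite{BGQ}. The rescaling near a high level in Section 4 is in the spirit of Pickands \cite{Pickands}, and flatness is a variant of hypertangency in non-smooth analysis \cite{Clarke}.

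\section{Quasi-sure Existence of Gaussian Rough Paths}

Let $W$ be the space of continuous paths $[0,1]\to\R^d$ starting at $0$, with the uniform norm. Let $\PP$ be any centred Gaussian measure on $W$ other than the point mass at $0$. Its Cameron--Martin space is $(\HH,|\cdot|)$, and $\hat h$ is the Wiener integral of $h\in\HH$. We write $\|\cdot\|_s$ for the norm of $L^s(\PP)$.

For $q>1$ and an integer $N\ge1$, the space $\mathbb D^q_N$ is the completion of the smooth cylindrical functionals under
\[
\|u\|_{q,N}=\Big(\sum_{i=0}^N\EE|D^iu|_{\HH^{\otimes i}}^q\Big)^{1/q}.
\]
For an open set $O$, $\Cp(O)$ is the infimum of $\|u\|_{q,N}$ over all $u\ge0$ with $u\ge1$ a.e.\ on $O$. For other sets one takes the infimum over open supersets. These are the conventions of \cite{BGQ}. The capacity is monotone and countably subadditive, and $\PP(B)^{1/q}\le\Cp(B)\le1$ for Borel $B$. A set is \emph{slim} if all its capacities vanish, and a property holds \emph{quasi-surely} if it holds off a slim set.

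Fix any partitions $\mathcal D_m$ of $[0,1]$ with mesh tending to zero. Let $F_m(w)\in G\Omega_p$ be the lifting of the piecewise linear interpolation of $w$ along $\mathcal D_m$. Let $\cA$ be the set of $w$ for which $F_m(w)$ converges, and let $F(w)=\boldsymbol w$ be the limit. Then $F(sw)=\delta_sF(w)$, and the first level of $F(w)$ consists of the increments of $w$.

\begin{thm}\label{thm:exist}
If $\PP(\cA)>0$, then $\cA^c$ is slim and $\HH\subset\cA$. If $F_m$ converges in probability, then a subsequence converges quasi-surely, and the limits of any two such subsequences agree quasi-surely.
\end{thm}

\begin{rem}
The first statement contains the existence theorem of \cite{BGQ}, since almost sure convergence for their class is proved in \cite{CQ}. The second applies, for instance, to every process with independent components whose covariance has finite two-dimensional $\rho$-variation, where $\rho<2$ and $2\rho<p<4$ (see \cite[Chapter 15]{FV}).
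\end{rem}

We need two lemmas. For a Borel function $g\ge0$ and $t>0$, set
\[
g_w(y)=g\big(e^{-t}w+\sqrt{1-e^{-2t}}\,y\big),\qquad P_tg(w)=\EE g_w .
\]
This defines the Ornstein--Uhlenbeck semigroup at every point of $W$. Let $\mathrm{pr}_i$ be the projection onto the $i$-th Wiener chaos.

\begin{lem}\label{lem:OU}
If $0\le g\in L^q$, then $P_tg\in\mathbb D^q_N$ and
\begin{equation}\label{eq:deriv}
|D^iP_tg(w)|=\frac{\sqrt{i!}\,\|\mathrm{pr}_ig_w\|_2}{(e^{2t}-1)^{i/2}}
\le\frac{C_q^i\sqrt{i!}\,\big(P_t(g^q)(w)\big)^{1/q}}{(e^{2t}-1)^{i/2}} .
\end{equation}
Moreover,
\begin{equation}\label{eq:cheb}
\Cp\{P_tg>1\}\le\|P_tg\|_{q,N}\le C_{q,t}^N\sqrt{N!}\,\|g\|_q .
\end{equation}
\end{lem}

\begin{proof}
The smoothing property is standard \cite{Sugita}. Differentiating the Cameron--Martin formula gives
\[
\langle D^iP_tg(w),f\rangle=(e^{2t}-1)^{-i/2}\,\EE[g_wI_i(f)],
\]
where $I_i$ is the multiple Wiener integral. This yields the equality in \eqref{eq:deriv}. The inequality is the hypercontractive bound $\|\mathrm{pr}_if\|_2\le C_q^i\|f\|_q$. Integrating it gives the second inequality of \eqref{eq:cheb}, also for signed $g$.

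If $g$ is lower semi-continuous, then so is $P_tg$ by Fatou's lemma. The set $\{P_tg>1\}$ is then open, and the first inequality of \eqref{eq:cheb} holds by definition. A general $g$ is an $L^q$-limit of lower semi-continuous functions which dominate it everywhere, by outer regularity of $\PP$.
\end{proof}

By a \emph{polynomial} we mean a polynomial in finitely many elements of $W^*$ with coefficients in a Banach space. The $k$-th level of $F_m$ is a homogeneous polynomial of degree $k$.

\begin{lem}\label{lem:poly}
Let $S=\sup_i\|Q_i\|$, where $(Q_i)$ is a countable family of polynomials of degree at most $k$, $k\ge1$. For $s\ge1$ and $\lambda>0$,
\begin{gather}
\|S\|_s\le C_ks^{k/2}\EE S,\qquad \PP(S\le\lambda)\le C_k(\lambda/\EE S)^{1/k},\label{eq:CW}\\
\Cp\{S>\lambda\}\le C_q^N\sqrt{N!}\,\big(C_{k,q}\,s^{k/2}\,\EE S/\lambda\big)^s.\label{eq:tail}
\end{gather}
If $Q$ is a homogeneous polynomial of degree $k$, then
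\begin{equation}\label{eq:top}
\|Q(h)\|\le|h|^k\|Q\|_2,\qquad h\in\HH.
\end{equation}
\end{lem}

\begin{proof}
For one polynomial, \eqref{eq:CW} consists of Borell's moment inequality (see \cite{Ledoux} and \cite[Appendix D]{FV}) and the Carbery--Wright inequality \cite[Theorem 8]{CW}. Both hold in every Banach space, with constants depending only on $k$. A finite family is a single polynomial with values in an $\ell^\infty$-sum, and monotone convergence gives the general case.

The operator $P_1-e^{-j}$ lowers the degree of a polynomial of degree $j$, and it annihilates constants when $j=0$. Hence $\prod_{j=0}^k(P_1-e^{-j})Q_i=0$. Expanding the product gives $Q_i=\sum_{j=1}^{k+1}c_jP_jQ_i$ everywhere on $W$, with $c_j$ depending only on $k$. It follows that $S\le P_1g$ everywhere, where $g=\sum_j|c_j|P_{j-1}S$. By Jensen's inequality,
\[
\{S>\lambda\}\subset\{P_1((g/\lambda)^s)>1\}.
\]
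Now \eqref{eq:tail} follows from \eqref{eq:cheb} and the bound $\|g\|_{sq}\le C_k(sq)^{k/2}\EE S$.

Finally, let $|h|=1$ and let $H_k$ be the monic Hermite polynomial. Integration by parts gives $\EE[QH_k(\hat h)]=k!\,Q(h)$, which implies \eqref{eq:top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $S_m=\sup_{l,l'\ge m}\|F_l-F_{l'}\|$, so that $\cA=\{S_m\downarrow0\}$. Suppose that $\PP(\cA)>0$. For every $\lambda>0$ we have $\PP(S_m\le\lambda)\ge\PP(\cA)/2$ when $m$ is large. Thus \eqref{eq:CW} gives $\|S_m\|_2\to0$. By \eqref{eq:tail}, each set $\bigcap_m\{S_m>1/i\}$ is slim, and $\cA^c$ is the union of these sets. By \eqref{eq:top}, $F_m(h)$ is a Cauchy sequence for every $h\in\HH$.

If $F_m$ converges in probability, we apply this to an almost surely convergent subsequence. To compare two such subsequences, we apply it to the sequence obtained by interlacing them.
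\end{proof}

\emph{From now on we assume only that $\PP(\cA)>0$.} This covers convergence in probability, after passing to a subsequence.

We will have to perturb $F$ in Gaussian and Cameron--Martin directions. No translation operator on $G\Omega_p$ is available in this generality, so we keep track of the Taylor coefficients of $F$. Write
\[
F_m(x+sy)=\sum_{j=0}^ns^jF_{m,j}(x;y),\qquad
J_m(x)=\big(F_{m,j}(x;\cdot)\big)_{0\le j\le n}.
\]
We regard $J_m(x)$ as an element of $\mathbf E=E\oplus L^2(\PP;E)^n$, normed by the sum of the norms of all levels of all entries. The $k$-th level of $F_{m,j}$ is homogeneous of degree $k-j$ in $x$ and of degree $j$ in $y$.

Under $\PP\otimes\PP$, the path $x+sy$ has the law of $\sqrt{1+s^2}\,w$. Take $s=0,\dots,n$ and invert the Vandermonde matrix. Since $\|S_m\|_2\to0$, we find that $J_m$ is Cauchy in $L^2(\PP;\mathbf E)$. Passing to a subsequence only adds a slim set to $\cA$, so we may assume that
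\[
R_m(x)=\sum_{l\ge m}\|J_{l+1}(x)-J_l(x)\|\quad\text{satisfies}\quad\EE R_m\to0,\quad\EE R_1<\infty .
\]
Let $\Omega=\{R_1<\infty\}$, a cone contained in $\cA$, and let $J=\lim J_m$ on $\Omega$. Lemma \ref{lem:poly} applies to $R_m$, whose partial sums are norms of polynomials with values in $\ell^1$-sums. In particular $\Omega^c$ is slim.

Choose an orthonormal basis $(e_i)$ of $\HH$ with $\hat e_i\in W^*$, and let $\Pi_rw=\sum_{i\le r}\hat e_i(w)e_i$.

\begin{prop}\label{prop:jet}
(1) We have $\HH\subset\Omega$, and $J$ is continuous on every ball of $\HH$ for the topology of $W$.

(2) Let $x\in\Omega$. For almost every $y$, and for every $y\in\HH$, the limits $F_j(x;y)=\lim_mF_{m,j}(x;y)$ exist, and
\begin{equation}\label{eq:taylor}
F(x+sy)=F(x)+\sum_{j=1}^ns^jF_j(x;y),\qquad s\in\R.
\end{equation}
For $v\in\HH$ and $x'\in\Omega$,
\[
\|F_j(x;v)\|\le|v|^j\|J(x)\|,\qquad\|F_j(x;v)-F_j(x';v)\|\le|v|^j\|J(x)-J(x')\|.
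\]

(3) For $0\ne h\in\HH$ and $\bh=F(h)$, put
\[
\bv_h=F_1(h;h)=(k\bh^k)_{1\le k\le n},\qquad \cT_h=\overline{\{F_1(h;v):v\in\HH,\ v\perp h\}}\subset E .
\]
Then $F_1(h;y)\in|h|^{-2}\hat h(y)\bv_h+\cT_h$ for almost every $y$.
\end{prop}

\begin{proof}
By \eqref{eq:CW} and \eqref{eq:top}, the series $R_1$ converges uniformly on balls of $\HH$. This gives (1). Part (2) follows from $R_1(x)<\infty$ and from \eqref{eq:top} in the variable $y$.

For (3), linearity gives $\EE[F_{m,1}(h;y)\mid\hat e_1,\dots,\hat e_r]=F_{m,1}(h;\Pi_ry)$. Letting $m\to\infty$ and using martingale convergence, we get $F_1(h;\Pi_ry)\to F_1(h;y)$ almost surely. It remains to split $\Pi_ry$ into its components along $h$ and orthogonal to $h$.
\end{proof}

\section{Large Deviations for Capacities}

Let $T^\eps(w)=F(\eps w)=\delta_\eps\boldsymbol w$. Put $\Lambda(h)=|h|^2/2$ on $\HH$ and $\Lambda=\infty$ elsewhere. The level sets of $\Lambda$ are compact in $W$, and the laws of $\eps w$ satisfy the LDP with rate function $\Lambda$ \cite[Section 3.4]{DS}. Define $I(F(h))=\Lambda(h)$ for $h\in\HH$, and $I=\infty$ off $F(\HH)$. By Proposition \ref{prop:jet}(1), $I$ has compact level sets. We write $I(A)=\inf_AI$.

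\begin{thm}\label{thm:ldp}
Let $q>1$, and let $N=N_\eps\ge1$ be integers such that
\[
N_\eps\,\eps^2\log\eps^{-1}\to\nu\in[0,\infty).
\]
Then for closed $C$ and open $G$ in $G\Omega_p$,
\begin{align*}
\limsup_{\eps\to0}\eps^2\log\Cp\{T^\eps\in C\}&\le-\big(I(C)/q-\nu\big)^+,\\
\liminf_{\eps\to0}\eps^2\log\Cp\{T^\eps\in G\}&\ge-\big(I(G)/q-\nu\big)^+.
\end{align*}
\end{thm}

For constant $N$ this is the LDP of \cite{BGQ}, now without conditions on the covariance. Since $\Cp$ increases with $N$, the theorem also shows that the rate function $I$ is retained if and only if $N_\eps=o(\eps^{-2}/\log\eps^{-1})$. By taking preimages, the bounds pass to continuous images of $T^\eps$, such as solutions to rough differential equations.

We prove the upper bound for $J$, because Section 4 needs it in that form.

\begin{lem}\label{lem:upper}
Let $N_\eps$ be as above and let $\mathcal C\subset\mathbf E$ be closed. Then
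\[
\limsup_{\eps\to0}\eps^2\log\Cp\{J(\eps w)\in\mathcal C\}\le\nu-\frac1q\inf\{\Lambda(h):h\in\HH,\ J(h)\in\mathcal C\}.
\]
\end{lem}

\begin{proof}
Note that $\eps^2\log(c^N\sqrt{N!})\to\nu$ for every $c>0$. A superscript $\eta$ will denote the closed $\eta$-neighbourhood of a set.

First let $B\subset W$ be closed, fix $t,\eta>0$, and put $g(w)=2\cdot\mathbf 1\{\eps e^tw\in B^\eta\}$. If $\eps w\in B$, then
\[
P_tg(w)\ge2\,\PP\big(\eps\sqrt{e^{2t}-1}\,\|y\|_\infty\le\eta\big)>1
\]
for small $\eps$. We apply \eqref{eq:cheb} and the LDP for $\eps w$, and then let $t,\eta\to0$. This gives
\begin{equation}\label{eq:yoshida}
\limsup_{\eps\to0}\eps^2\log\Cp\{\eps w\in B\}\le\nu-q^{-1}\inf_B\Lambda .
\end{equation}

Next write $R_m=\sum_{k=0}^nR_{m,k}$, where $R_{m,k}$ collects the terms homogeneous of degree $k$. The constant $R_{m,0}$ is at most $\EE R_m$. Apply \eqref{eq:tail} with $s=\eps^{-2}$ to the other terms. For fixed $\eta$ and large $m$ we obtain
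\begin{equation}\label{eq:expgood}
\Cp\{R_m(\eps w)>\eta\}\le n\,C^N\sqrt{N!}\,\big(C\,\EE R_m/\eta\big)^{1/\eps^2},
\end{equation}
where $C$ depends only on $n$ and $q$.

Let $M$ be smaller than the infimum in the statement. The compact set $J(\{\Lambda\le M\})$ is at distance more than $2\eta$ from $\mathcal C$, for some $\eta>0$. Since $J_m\to J$ uniformly on $\{\Lambda\le M\}$, we have $\Lambda>M$ on the closed set $B=J_m^{-1}(\mathcal C^\eta)$ for large $m$. Also
\[
\{J(\eps w)\in\mathcal C\}\subset\{\eps w\in B\}\cup\{R_m(\eps w)>\eta\}.
\]
We conclude from \eqref{eq:yoshida} and \eqref{eq:expgood} by letting $m\to\infty$ and then increasing $M$.
\end{proof}

Our lower bounds come from Taylor's formula along rays. Let $\Pi=\Pi_r$, and write $w=\rho\theta+w^\perp$, where $\rho=|\Pi w|$ and $w^\perp=w-\Pi w$. The variables $\rho,\theta,w^\perp$ are independent, and $\rho$ has density $\omega(\rho)=c_r\rho^{r-1}e^{-\rho^2/2}$. Set
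\[
k_N(\beta)=\Big(\int_1^\beta\Big(\frac{(\beta-\rho)^{N-1}}{(N-1)!}\Big)^{q'}\omega(\rho)^{1-q'}d\rho\Big)^{1/q'}.
\]

\begin{lem}\label{lem:ray}
Let $B\subset\{|\Pi w|\ge2\}$ be a Borel set. Let $\beta=\beta(\theta,w^\perp)$ be the essential infimum of $\{\rho:\rho\theta+w^\perp\in B\}$, with $\beta=\infty$ if this set is null. Then
\[
\Cp(B)^q\ge\EE\big[(Ce^\beta+k_N(\beta))^{-q};\ \beta<\infty\big],
\]
where $C$ depends only on $q$ and $r$.
\end{lem}

\begin{proof}
Let $u\in\mathbb D^q_N$ satisfy $u\ge1$ a.e.\ on $B$. We approximate $u$ by cylindrical functionals and use Fubini's theorem. For almost every $(\theta,w^\perp)$, the function $f(\rho)=u(\rho\theta+w^\perp)$ then has a version in $W^{N,q}_{\rm loc}(0,\infty)$, with $f^{(i)}=\langle D^iu,\theta^{\otimes i}\rangle$. Put $\|f\|^q=\sum_{i\le N}\int|f^{(i)}|^q\omega\,d\rho$, so that $\EE\|f\|^q\le\|u\|_{q,N}^q$.

If $\beta<\infty$, continuity gives $f(\beta)\ge1$. The embedding $W^{1,q}(1,2)\subset C[1,2]$ gives $|f^{(i)}(1)|\le C\|f\|$ for $i<N$. By Taylor's formula and H\"older's inequality,
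\[
1\le\sum_{i<N}f^{(i)}(1)\frac{(\beta-1)^i}{i!}+\int_1^\beta\frac{(\beta-\rho)^{N-1}}{(N-1)!}f^{(N)}(\rho)\,d\rho\le\big(Ce^\beta+k_N(\beta)\big)\|f\|.
\]
Solving for $\|f\|$ and integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
The upper bound follows from Lemma \ref{lem:upper} and $\Cp\le1$.

For the lower bound, let $F(h)\in G$ with $h\in\HH$. Since $F$ is continuous on $\HH$, it suffices to treat $h\ne0$ with $\hat h\in W^*$. Choose the basis with $e_1=h/|h|$, take $r=1$, and let
\[
B=\{T^\eps\in G\}\cap\{0\le\hat e_1(w)-|h|/\eps\le1\}.
\]
By \eqref{eq:taylor}, $F(h+\eps y)\to F(h)$ in probability. This remains true conditionally on $0\le\hat e_1(y)\le1$. Hence, in Lemma \ref{lem:ray}, $\beta\in[|h|/\eps,|h|/\eps+1]$ with probability at least $1/2-o(1)$. For $r=1$ we have
\[
k_N(\beta)\le C\beta^Ne^{\beta^2/(2q)}/(N-1)!.
\]
For $\beta$ in the above interval, $\limsup\eps^2\log(\beta^N/(N-1)!)\le-\nu$. This follows from Stirling's formula if $\nu>0$, and from $\beta^N/(N-1)!\le\beta e^\beta$ if $\nu=0$. Since also $\eps^2\beta\to0$, Lemma \ref{lem:ray} gives
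\[
\liminf_{\eps\to0}\eps^2\log\Cp(B)\ge-(\Lambda(h)/q-\nu)^+.\qedhere
\]
\end{proof}

The convergence $F(h+\eps y)\to F(h)$ and the Cameron--Martin formula also give the usual lower bound for open $G$:
\begin{equation}\label{eq:problower}
\liminf_{\eps\to0}\eps^2\log\PP\{T^\eps\in G\}\ge-I(G).
\end{equation}

\section{Exact Asymptotics for Capacities}

In this section $q$ and $N$ are fixed. The constant $\kappa=\kappa_{q,N}$ of \eqref{eq:kappa} satisfies
\begin{equation}\label{eq:kappaint}
\kappa^{-q'}=\int_0^\infty\Big(\frac{s^{N-1}}{(N-1)!}\Big)^{q'}e^{-(q'-1)s}ds .
\end{equation}
For example, $\kappa_{2,N}=\binom{2N-2}{N-1}^{-1/2}$.

Let $A\subset G\Omega_p$ be a Borel set with $a=I(\bar A)\in(0,\infty)$. Put
\[
b=\frac{\sqrt{2a}}{\eps},\qquad A_\eps=\{T^\eps\in A\},\qquad\pi_\eps=\PP(A_\eps).
\]
The set of minimisers $K=\{h\in\HH:\Lambda(h)=a,\ F(h)\in\bar A\}$ is non-empty and compact in $W$. We write $\bh=F(h)$.

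\begin{defn}\label{def:flat}
The set $A$ is \emph{flat} if it is open and the following holds for each $h\in K$. Suppose that $\bx_j\in A$, $\bx_j'\in G\Omega_p$, $\bx_j\to\bh$, $0<s_j\to0$, and
\[
(\bx_j'-\bx_j)/s_j\to\theta\bv_h+\bu\quad\text{with }\theta>0,\ \bu\in\cT_h .
\]
Then $\bx_j'\in A$ for all large $j$.
\end{defn}

Thus, near a minimiser, every direction in an open half-space of tangent vectors points into $A$.

\begin{thm}\label{thm:exact}
(1) If $\liminf_{\eps\to0}\eps^2\log\pi_\eps>-\infty$, then
\[
\Cp(A_\eps)\ge(\kappa_{q,N}-o(1))\,b^N\pi_\eps^{1/q}.
\]

(2) For every $M>0$ there is a constant $C$ such that, for small $\eps$,
\[
\Cp(A_\eps)\le C\,b^N\,\PP\{\mathrm{dist}(T^\eps,A)\le C\eps^2\}^{1/q}+e^{-M/\eps^2}.
\]

(3) If $A$ is flat, then $\eps^2\log\pi_\eps\to-a$ and
\[
\lim_{\eps\to0}\frac{\Cp(A_\eps)}{b^N\pi_\eps^{1/q}}=\kappa_{q,N}.
\]
\end{thm}

Flatness does not require a smooth boundary, as two applications show.

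\begin{cor}\label{cor:ball}
Let $\nu_k$ be continuous seminorms on $E_k$, for instance the $p/k$-variation norms, and let $[\bx]=\max_k\nu_k(\bx^k)^{1/k}$. If $\sigma=\sup_{|h|\le1}[F(h)]>0$, then as $\lambda\to\infty$,
\[
\Cp\{[\boldsymbol w]>\lambda\}\sim\kappa_{q,N}\,(\lambda/\sigma)^N\,\PP\{[\boldsymbol w]>\lambda\}^{1/q}.
\]
\end{cor}

\begin{cor}\label{cor:rde}
Let $Y(\bx)$ solve $dY=\sum_iV_i(Y)\,d\bx^{(i)}$, $Y_0=y_0$, where the $V_i$ are $C_b^\infty$ vector fields on a Euclidean space. Let $g$ be a $C^1$ function with $g(y_0)<0$, let $\mathbb T\subset[0,1]$ be compact and non-empty, and put
\[
A=\Big\{\bx:\max_{t\in\mathbb T}g(Y_t(\bx))>0\Big\}.
\]
Assume that $a<\infty$. Assume also that whenever $h\in K$, $t\in\mathbb T$ and $g(Y_t(\bh))=0$, the function $v\mapsto g(Y_t(F(h+v)))$ on $\HH$ has non-zero derivative at $0$. Then $A$ is flat, so \eqref{eq:intro} holds.
\end{cor}

The existence of this derivative is shown in the proof. We begin with the statements about general sets.

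\begin{proof}[Proof of Theorem \ref{thm:exact}, parts (1) and (2)]
(1) Choose $M$ with $\pi_\eps\ge e^{-M/\eps^2}$ for small $\eps$, and fix $\eta\in(0,1)$. The open sets $\{w:|\Pi_rw|>(1-\eta)\sqrt{2a}\}$ increase with $r$. They cover the compact set $\{h:\Lambda(h)\le M+1,\ F(h)\in\bar A\}$, so one of them contains it. Fix this $r$. By Theorem \ref{thm:ldp} and $\PP\le\Cp^q$, the set
\[
B=A_\eps\cap\{|\Pi_rw|>(1-\eta)b\}
\]
satisfies $\PP(B)\sim\pi_\eps$.

Substitute $\rho=\beta-s/\beta$ in the definition of $k_N$. The ratio $\omega(\beta)/\omega(\rho)$ tends to $e^{-s}$ as $\beta\to\infty$, and it is at most $(1+s)^{r-1}e^{-s/2}$ for $1\le\rho\le\beta$. By \eqref{eq:kappaint} and dominated convergence,
\[
k_N(\beta)^{-q}\sim\kappa^q\beta^{Nq}\,\frac{\omega(\beta)}{\beta}\sim\kappa^q\beta^{Nq}\int_\beta^\infty\omega\,d\rho .
\]
In particular $e^\beta=o(k_N(\beta))$. On each ray we have $\beta\ge(1-\eta)b$, and the conditional probability of $B$ is at most $\int_\beta^\infty\omega\,d\rho$. Lemma \ref{lem:ray} therefore gives
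\[
\Cp(B)^q\ge(\kappa^q-o(1))\big((1-\eta)b\big)^{Nq}\PP(B).
\]
Now let $\eta\to0$.

(2) By Lemma \ref{lem:upper}, there is $L$ such that $\Cp\{\|J(\eps w)\|\ge L\}\le e^{-M/\eps^2}$ for small $\eps$. For $w\in\Omega$ and $w'=e^{-t}w+\sqrt{1-e^{-2t}}\,y$, formula \eqref{eq:taylor} gives
\begin{equation}\label{eq:OUstep}
F(\eps w')=\delta_{e^{-t}}\Big(F(\eps w)+\sum_{j=1}^ns^jF_j(\eps w;y)\Big),\qquad s=\eps\sqrt{e^{2t}-1}.
\end{equation}
Take $t=\eps^2$, so that $s=O(\eps^2)$. If $\|J(\eps w)\|<L$, then $\|F(\eps w')-F(\eps w)\|\le C\eps^2$ with probability at least $3/4$. Hence $g=2\cdot\mathbf 1\{\mathrm{dist}(T^\eps,A)\le C\eps^2\}$ satisfies $P_tg(w)>1$ for all such $w\in A_\eps$. Lemma \ref{lem:OU} completes the proof.
\end{proof}

Now let $A$ be flat. We introduce a variable $Z$ which measures, on the scale $b^{-2}$, how deep $T^\eps$ lies inside $A$. We will show that $Z$ is asymptotically exponential, and that the Ornstein--Uhlenbeck process moves it like a Brownian motion with drift. This reduces the capacity to a one-dimensional variational problem.

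By flatness and compactness of $K$, there are a neighbourhood $U$ of $F(K)$ and $s_0>0$ such that
\begin{equation}\label{eq:mono}
\bx\in A\cap U,\ 0\le s\le s_0\ \Longrightarrow\ \delta_{e^s}\bx\in A .
\end{equation}
Indeed, $(\delta_{e^{s_j}}\bx_j-\bx_j)/s_j\to\bv_h$ whenever $\bx_j\to\bh$ and $0<s_j\to0$. Next, apply Definition \ref{def:flat} with $\bx_j'=\delta_{e^{s_j}}\bh$ and with $\bx_j\in A$ within $s_j^2$ of $\bh$. It shows that $\delta_{e^s}\bh\in A$ for small $s>0$, so $I(A)=a$. Theorem \ref{thm:ldp} and \eqref{eq:problower} then give $\eps^2\log\pi_\eps\to-a$.

Define
\[
Z(w)=\sup\big\{z\in[-b,b]:F(\eps e^{-z/b^2}w)\in A\big\},
\]
with $Z=-\infty$ if $w\notin\cA$ or the set is empty. As $A$ is open, $Z$ is Borel and $A_\eps\subset\{Z>0\}$.

For $\eta>0$ and $s\ge0$, let $\mathcal C_{\eta,s}$ be the closed set of points of $\mathbf E$ which are at distance at least $\eta$ from $J(K)$ and whose $E$-component lies in $\bigcup_{|s'|\le s}\delta_{e^{s'}}\bar A$. The compact set $J(\{\Lambda\le a\})$ misses $\mathcal C_{\eta,0}$, so it misses $\mathcal C_{\eta,s}$ for some $s>0$. For this $s$, the infimum in Lemma \ref{lem:upper} is strictly larger than $a$. Since $1/b\le s$ for small $\eps$, we get
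\[
\Cp\{Z>-\infty,\ \mathrm{dist}(J(\eps w),J(K))\ge\eta\}=o(\pi_\eps^{1/q}).
\]
By a diagonal argument, there are $\eta_\eps\to0$ such that the sets
\[
G_\eps=\{w\in\Omega:\mathrm{dist}(J(\eps w),J(K))<\eta_\eps\}
\]
satisfy
\begin{equation}\label{eq:bad}
\Cp(\{Z>-\infty\}\setminus G_\eps)=o(\pi_\eps^{1/q}),\qquad\PP(\{Z>-\infty\}\setminus G_\eps)=o(\pi_\eps).
\end{equation}
By \eqref{eq:mono}, $G_\eps\cap\{Z>0\}\subset A_\eps$ for small $\eps$. Hence $\PP(Z>0)\sim\pi_\eps$.

To prove a statement uniformly on $G_\eps$, it suffices by compactness to consider sequences with
\begin{equation}\label{eq:seq}
\eps_j\to0,\quad w_j\in G_{\eps_j},\quad J(\eps_jw_j)\to J(h),\quad Z(w_j)\to z,
\end{equation}
where $h\in K$ and $z\in[-\infty,\infty]$. Along such a sequence, $b=b_j$ and $Z$ are formed with $\eps=\eps_j$.

\begin{lem}\label{lem:incr}
Assume \eqref{eq:seq}. Suppose that $w_j'\in\cA$ and
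\[
b_j^2\big(F(\eps_jw_j')-F(\eps_jw_j)\big)\to\theta\bv_h+\bu,\qquad\theta\in\R,\ \bu\in\cT_h.
\]
Then $Z(w_j')\to z+\theta$.
\end{lem}

\begin{proof}
Take real numbers $z_1<z$ and $z_2<z_1+\theta$, and put
\[
\bx_j=F(\eps_je^{-z_1/b_j^2}w_j),\qquad\bx_j'=F(\eps_je^{-z_2/b_j^2}w_j').
\]
By \eqref{eq:mono}, $\bx_j\in A$ for large $j$. Moreover,
\[
b_j^2(\bx_j'-\bx_j)\to(\theta+z_1-z_2)\bv_h+\bu .
\]
Flatness gives $\bx_j'\in A$, and so $Z(w_j')\ge z_2$, for large $j$. Therefore $\liminf Z(w_j')\ge z+\theta$.

About $w_j$, this argument used only that $F(\eps_jw_j)\to\bh$ and $Z(w_j)\to z$. We may thus exchange $w_j$ and $w_j'$ along any subsequence on which $Z(w_j')$ converges. This gives $\limsup Z(w_j')\le z+\theta$.
\end{proof}

\begin{lem}\label{lem:law}
For every $z\in\R$, $\PP(Z>z)/\pi_\eps\to e^{-z}$.
\end{lem}

\begin{proof}
Fix $\zeta\in\R$ and $\eta\in(0,1/2)$. As in the proof of part (1), choose $\Pi=\Pi_r$ with $|\Pi h|^2\ge(1-\eta)|h|^2$ on $K$. Let
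\[
\Theta w=w+(e^{\zeta/b^2}-1)\Pi w .
\]
Along a sequence \eqref{eq:seq} we have $\Pi(\eps_jw_j)\to\Pi h$. Proposition \ref{prop:jet}(2) then gives
\[
b_j^2\big(F(\eps_j\Theta w_j)-F(\eps_jw_j)\big)\to\zeta F_1(h;\Pi h)\in\zeta\frac{|\Pi h|^2}{|h|^2}\bv_h+\cT_h .
\]
Let $B=G_\eps\cap\{Z>z\}$ and $z'=z+\zeta-(1+|\zeta|)\eta$. By Lemma \ref{lem:incr}, $\Theta B\subset\{Z>z'\}$ for small $\eps$. Also $\big||\Pi w|^2/b^2-1\big|\le2\eta$ on $B$. A change of variables in $r$ dimensions gives
\[
\PP(\Theta B)=\int_B\exp\Big(\frac{r\zeta}{b^2}-\frac{e^{2\zeta/b^2}-1}{2}|\Pi w|^2\Big)d\PP\ge\big(e^{-\zeta-2|\zeta|\eta}-o(1)\big)\PP(B).
\]
Any prescribed $z'$ can be reached by a suitable $\zeta$, and $\zeta\to z'-z$ as $\eta\to0$. Thus for all $z,z'\in\R$,
\[
\PP(Z>z')\ge(e^{z-z'}-o(1))\,\PP(G_\eps\cap\{Z>z\}).
\]
Apply this to the pairs $(0,z)$ and $(z,0)$, and use \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}, part (3)]
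By part (1), only the upper bound remains. Fix $\eta>0$.

\emph{The profile.} By \eqref{eq:kappaint} and the case of equality in H\"older's inequality, there is a smooth $\chi\ge0$ with compact support in $(-\infty,0)$ such that $\int\chi^qe^{-z}dz<\kappa^q+\eta$ and such that
\[
\varphi_0(z)=\int_{-\infty}^z\frac{(z-s)^{N-1}}{(N-1)!}\chi(s)\,ds
\]
satisfies $\varphi_0(0)>1$. The function $\varphi_0$ is non-decreasing, and it is a polynomial on $[0,\infty)$. Using a fixed cut-off, we interpolate on $[L,L+1]$ between $\varphi_0$ and the constant $\varphi_0(0)$. This changes $\int|\varphi_0^{(N)}|^qe^{-z}dz$ by $O(L^{Nq}e^{-L})$. For large $L$ we obtain a smooth $\varphi\ge0$ which vanishes on some $(-\infty,-R]$, is constant near $+\infty$, and satisfies
\begin{equation}\label{eq:profile}
\inf_{z\ge0}\varphi(z)>1,\qquad\int_\R|\varphi^{(N)}|^qe^{-z}dz<\kappa^q+\eta .
\end{equation}
Let $\xi$ be a standard normal variable. Fix $\tau>0$ so small that
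\[
\psi(z)=\EE\,\varphi\big(z-\tau+\sqrt{2\tau}\,\xi\big)
\]
also satisfies \eqref{eq:profile}. The functions $\varphi$, $\psi$ and $\psi^{(N)}$ extend continuously to $[-\infty,\infty]$.

\emph{The test function.} Put $t=\tau/b^2$ and $u=P_t(\varphi(Z))$. We take $|D^iu|$ to be given at every point by \eqref{eq:deriv}. Then
\begin{equation}\label{eq:dom}
|D^iu|^q\le C\,b^{iq}\,P_t\mathbf 1_{\{Z>-R\}},\qquad0\le i\le N,
\end{equation}
where $C$ depends only on $q,N,\varphi,\tau$.

Consider a sequence \eqref{eq:seq}, and let $w_j'=e^{-t}w_j+\sqrt{1-e^{-2t}}\,y$. In \eqref{eq:OUstep} we now have $s\sim\sqrt{2\tau}\,|h|/b^2$. Therefore, in $L^2(\PP(dy);E)$,
\[
b_j^2\big(F(\eps_jw_j')-F(\eps_jw_j)\big)\to-\tau\bv_h+\sqrt{2\tau}\,|h|\,F_1(h;y).
\]
By Proposition \ref{prop:jet}(3), the limit lies in $(-\tau+\sqrt{2\tau}\,\xi)\bv_h+\cT_h$, where $\xi=\hat h(y)/|h|$. Applying Lemma \ref{lem:incr} along almost surely convergent subsequences, we obtain
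\begin{equation}\label{eq:BM}
Z(w_j')\to z-\tau+\sqrt{2\tau}\,\xi\quad\text{in probability.}
\end{equation}
Hence $\varphi(Z(w_j'))\to\varphi(z-\tau+\sqrt{2\tau}\,\xi)$ in $L^2$. Gaussian integration by parts shows that the $N$-th chaos component of this limit has norm $(2\tau)^{N/2}|\psi^{(N)}(z)|/\sqrt{N!}$. Since $e^{2t}-1\sim2\tau/b^2$, formula \eqref{eq:deriv} gives
\begin{equation}\label{eq:unif}
u-\psi(Z)\to0,\qquad b^{-N}|D^Nu|-|\psi^{(N)}(Z)|\to0,\qquad\text{uniformly on }G_\eps .
\end{equation}
In particular, $u>1$ on $A_\eps\cap G_\eps$ for small $\eps$. By \eqref{eq:cheb} and \eqref{eq:bad},
\begin{equation}\label{eq:capu}
\Cp(A_\eps)\le\|u\|_{q,N}+o(\pi_\eps^{1/q}).
\end{equation}

\emph{The norm.} By \eqref{eq:dom} and Lemma \ref{lem:law}, the derivatives of order $i<N$ contribute $o(b^{Nq}\pi_\eps)$ to $\|u\|_{q,N}^q$. Let $R'>R$. The function $b^{-N}|D^Nu|$ is uniformly bounded, so \eqref{eq:bad}, \eqref{eq:unif} and Lemma \ref{lem:law} yield
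\[
\frac1{b^{Nq}\pi_\eps}\int_{\{Z>-R'\}}|D^Nu|^qd\PP\to\int_{-R'}^\infty|\psi^{(N)}|^qe^{-z}dz<\kappa^q+\eta .
\]
On the complement we use \eqref{eq:dom} and the symmetry of $P_t$:
\[
b^{-Nq}\int_{\{Z\le-R'\}}|D^Nu|^qd\PP\le C\int_{\{Z>-R\}}P_t\mathbf 1_{\{Z\le-R'\}}\,d\PP .
\]
By \eqref{eq:bad}, \eqref{eq:BM} and Lemma \ref{lem:law}, the right-hand side is at most
\[
C\pi_\eps\Big(e^R\,\PP\big(\sqrt{2\tau}\,\xi\le R+\tau-R'\big)+o(1)\Big).
\]
Letting $\eps\to0$ and then $R'\to\infty$, we find $\limsup\|u\|_{q,N}^q/(b^{Nq}\pi_\eps)\le\kappa^q+\eta$. Since $\eta$ is arbitrary, \eqref{eq:capu} completes the proof.
\end{proof}

Both corollaries rest on the following criterion.

\begin{lem}\label{lem:crit}
Let $A=\{f>0\}$, where $f$ is continuous on $G\Omega_p$. Suppose that for each $h\in K$ there is $c>0$ with the following property. For every small $\eta>0$ there are a neighbourhood $U$ of $\bh$ and a bounded set $\mathcal L\subset E^*$ such that each $\bx\in A\cap U$ admits $\ell\in\mathcal L$ with $\ell(\bv_h)\ge c$ and
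\begin{equation}\label{eq:sub}
f(\bx')\ge f(\bx)+\ell(\bx'-\bx)-\eta\|\bx'-\bx\|,\qquad\bx'\in U.
\end{equation}
Then $A$ is flat.
\end{lem}

\begin{proof}
Take the data of Definition \ref{def:flat}, fix $\eta$, and let $\ell_j$ correspond to $\bx_j$. Let $v\perp h$, $\gamma>0$ and $v'=v-\gamma h$. For small $s>0$ we have $|h+sv'|<|h|$, so $f(F(h+sv'))\le0<f(\bx_j)$. By \eqref{eq:sub},
\[
\ell_j\big(F(h+sv')-\bx_j\big)\le\eta\|F(h+sv')-\bx_j\|.
\]
Let $j\to\infty$, divide by $s$, and let $s\to0$ and then $\gamma\to0$. Since the $\ell_j$ are bounded, we get
\[
\limsup_j\ell_j(F_1(h;v))\le\eta\|F_1(h;v)\|.
\]
By symmetry and density, $\limsup_j|\ell_j(\bu)|\le\eta\|\bu\|$ for all $\bu\in\cT_h$. Using \eqref{eq:sub} again,
\[
\liminf_j\frac{f(\bx_j')-f(\bx_j)}{s_j}\ge\theta c-\eta\|\bu\|-\eta\|\theta\bv_h+\bu\|.
\]
The right-hand side is positive for small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
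Take $f(\bx)=\max_k\nu_k(\bx^k)-1$ and $\eps=1/\lambda$. Then $A=\{[\bx]>1\}$ and $2a=\sigma^{-2}$. For $\bx\in A$, choose $k$ attaining the maximum. By the Hahn--Banach theorem there is $\ell\in E_k^*$ with $|\ell|\le\nu_k$ and $\ell(\bx^k)=\nu_k(\bx^k)$. Then \eqref{eq:sub} holds even with $\eta=0$. Also $\ell(\bv_h)=k\,\ell(\bh^k)\ge1/2$ when $\bx$ is close to $\bh$. So $A$ is flat.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rde}]
We use two standard facts \cite[Chapters 10 and 11]{FV}. The solution is locally Lipschitz in the driver for the norm of $E$. The flow $\Gamma_{s,t}(z;\bx)$ is $C^1$ in $z$, and both it and its derivative are jointly continuous in $(s,t,z,\bx)$.

We claim that for every $\eta>0$ there are a neighbourhood $U$ of $\bh$ and a bounded family $(\ell_t)_{t\in[0,1]}$ in $E^*$ such that
\begin{equation}\label{eq:lin}
\big|g(Y_t(\bx'))-g(Y_t(\bx))-\ell_t(\bx'-\bx)\big|\le\eta\|\bx'-\bx\|,\qquad\bx,\bx'\in U.
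\end{equation}
For an interval $\Delta$, write the Euler expansion
\[
\Gamma_\Delta(z;\bx)=z+\sum_{k=1}^nV^{[k]}(z)\,\bx^k_\Delta+r_\Delta(z;\bx),
\]
where $V^{[k]}=(V_{i_1}\cdots V_{i_k}\mathrm{Id})_{i_1,\dots,i_k}$. The remainder is the $(n+1)$-fold iterated integral of $V^{[n+1]}(Y)$ against $\bx$.

Let $\|\cdot\|_\Delta$ denote variation over $\Delta$. Suppose that $\|\bx^k\|_\Delta$ and $\|\bx'^k\|_\Delta$ are at most $\alpha^k$ for all $k$, where $\alpha\le1$. Then $\alpha^{-(n+1)}r_\Delta$ is the last component of a triangular system driven by $\delta_{1/\alpha}\bx$, in which the equation for $Y$ has vector fields $\alpha V_i$. The solution of this system is bounded, and Lipschitz in its driver, uniformly in $\alpha$ and $z$. Hence
\[
|r_\Delta(z;\bx')-r_\Delta(z;\bx)|\le C\sum_{k=1}^n\alpha^{n+1-k}\|\bx'^k-\bx^k\|_\Delta .
\]
Divide $[0,1]$ into $O(\alpha^{-p})$ intervals on which $\|\bh^k\|_\Delta\le(\alpha/2)^k$ for all $k$. The estimate above applies on each of them when $\bx,\bx'$ are close to $\bh$. By H\"older's inequality, the right-hand sides sum to at most $C\alpha^{n+1-p}\|\bx'-\bx\|$.

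Intersect these intervals with $[0,t]$ to get $\Delta_i=[t_i,t_{i+1}]$. Put $z_i=Y_{t_i}(\bx')$ and $g_i=g\circ\Gamma_{t_{i+1},t}(\cdot;\bx)$. Telescoping gives
\[
g(Y_t(\bx'))-g(Y_t(\bx))=\sum_i\Big(g_i\big(\Gamma_{\Delta_i}(z_i;\bx')\big)-g_i\big(\Gamma_{\Delta_i}(z_i;\bx)\big)\Big).
\]
Apply the mean value theorem and the Euler expansion to each term. This gives \eqref{eq:lin} with error $(C\alpha^{n+1-p}+o(1))\|\bx'-\bx\|$ as $\bx,\bx'\to\bh$, uniformly in $t$, for
\[
\ell_t(\bu)=\sum_iD\big(g\circ\Gamma_{t_{i+1},t}(\cdot;\bh)\big)(Y_{t_{i+1}}(\bh))\sum_{k=1}^nV^{[k]}(Y_{t_i}(\bh))\,\bu^k_{\Delta_i}.
\]
The constant $C$ does not depend on $\alpha$, and $n+1>p$. The claim follows.

By \eqref{eq:lin} and \eqref{eq:taylor}, the difference quotients of $g(Y_t(F(h+sv)))$ at $s=0$ converge uniformly in $t$. Their limit $\gamma_t(v)$ is linear in $v$, continuous in $t$, and within $\eta\|F_1(h;v)\|$ of $\ell_t(F_1(h;v))$.

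Let $f=\max_{t\in\mathbb T}g(Y_t)$. We have $a>0$ because $f(0)<0$, and $f(\bh)=0$ by minimality of $h$. Let $t$ attain the maximum for $\bh$. If $\gamma_t(v)>0$, then $F(h+sv)\in A$ for small $s>0$, so $\langle h,v\rangle\ge0$. As $\gamma_t\ne0$, it follows that $\gamma_t$ is a positive multiple of $\langle h,\cdot\rangle$. By compactness, there is $c>0$ such that $\gamma_t(h)\ge2c$ on a neighbourhood of the set of these $t$.

For $\bx$ close to $\bh$, any time $t$ attaining $f(\bx)$ lies in this neighbourhood. Then $\ell_t(\bv_h)\ge c$ for small $\eta$, and \eqref{eq:lin} implies \eqref{eq:sub} with $\ell=\ell_t$. Lemma \ref{lem:crit} applies.
\end{proof}

\begin{rem}
Flatness cannot be replaced by a Lipschitz condition on the boundary. Take planar Brownian motion, $q=N=2$, and the wedge event
\[
A_\eps=\{w_1^{(1)}-L|w_1^{(2)}|>b\},\qquad b=1/\eps,
\]
where $w_1=(w_1^{(1)},w_1^{(2)})$ is the endpoint. Then $a=1/2$ and $\pi_\eps\sim e^{-b^2/2}/(\pi Lb^2)$.

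Conditioning a test function on $w_1$ does not increase its norm. It gives a continuous function $f$ on $\R^2$ with $f(b,0)\ge1$. We have $\|f\|_{2,2}^2=\sum_k(1+k^2)\|\mathrm{pr}_kf\|_2^2$, and $(1+k^2)^{-1}\le2\int_0^\infty te^{-(1+k)t}dt$. The Cauchy--Schwarz inequality and Mehler's formula therefore give
\[
1\le2\|f\|_{2,2}^2\int_0^\infty\frac{te^{-t}}{1-e^{-2t}}\exp\Big(\frac{b^2}{1+e^t}\Big)dt\le C\,b^{-2}e^{b^2/2}\|f\|_{2,2}^2,
\]
with an absolute constant $C$. Hence $\liminf\mathrm{Cap}_{2,2}(A_\eps)^2/(b^4\pi_\eps)\ge\pi L/C$, which exceeds $\kappa_{2,2}^2=1/2$ for large $L$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Aida} S. Aida, Vanishing of one-dimensional $L^2$-cohomologies of loop groups, \emph{J. Funct. Anal.} 261 (2011).
\bibitem{BGQ} H. Boedihardjo, X. Geng and Z. Qian, Quasi-sure existence of Gaussian rough paths and large deviation principles for capacities, \emph{Osaka J. Math.} 53 (2016), 941--970.
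\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).
\bibitem{Clarke} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.
\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).
\bibitem{CKS} E. Cs\'aki, D. Khoshnevisan and Z. Shi, Capacity estimates, boundary crossings and the Ornstein--Uhlenbeck process in Wiener space, \emph{Electron. Commun. Probab.} 4 (1999), 103--109.
\bibitem{DS} J.-D. Deuschel and D. W. Stroock, \emph{Large Deviations}, Academic Press, 1989.
\bibitem{FdLP} D. Feyel and A. de La Pradelle, Capacit\'es gaussiennes, \emph{Ann. Inst. Fourier} 41 (1991), 49--76.
\bibitem{FV07} P. Friz and N. Victoir, Large deviation principle for enhanced Gaussian processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007).
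\bibitem{FV10} P. Friz and N. Victoir, Differential equations driven by Gaussian signals, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 369--413.
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{GR} F. Gao and J. Ren, Large deviations for stochastic flows and their applications, \emph{Sci. China Ser. A} 44 (2001).
\bibitem{GK} P. Gassiat and T. Klose, Gaussian rough paths lifts via complementary Young regularity, arXiv:2311.04312.
\bibitem{In06} Y. Inahama, Quasi-sure existence of Brownian rough paths and a construction of Brownian pants, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 9 (2006).
\bibitem{In15} Y. Inahama, Large deviation principle of Freidlin--Wentzell type for pinned diffusion processes, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{KLM} D. Khoshnevisan, D. A. Levin and P. J. M\'endez-Hern\'andez, Capacities in Wiener space, quasi-sure lower functions, and Kolmogorov's $\eps$-entropy, \emph{Stochastic Process. Appl.} 118 (2008).
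\bibitem{Ledoux} M. Ledoux, Isoperimetry and Gaussian analysis, in \emph{Lecture Notes in Math.} 1648, Springer, 1996.
\bibitem{LQZ} M. Ledoux, Z. Qian and T. Zhang, Large deviations and support theorem for diffusion processes via rough paths, \emph{Stochastic Process. Appl.} 102 (2002).
\bibitem{LiQ} J. Li and Z. Qian, Large deviation principle for fractional Brownian motion with respect to capacity, arXiv:1807.06891.
\bibitem{Lyons} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998).
\bibitem{Malliavin} P. Malliavin, \emph{Stochastic Analysis}, Springer, 1997.
\bibitem{MS} A. Millet and M. Sanz-Sol\'e, Large deviations for rough paths of the fractional Brownian motion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006).
\bibitem{Pickands} J. Pickands, Upcrossing probabilities for stationary Gaussian processes, \emph{Trans. Amer. Math. Soc.} 145 (1969).
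\bibitem{Sugita} H. Sugita, Positive generalized Wiener functions and potential theory over abstract Wiener spaces, \emph{Osaka J. Math.} 25 (1988).
\bibitem{Yoshida} N. Yoshida, A large deviation principle for $(r,p)$-capacities on the Wiener space, \emph{Probab. Theory Related Fields} 94 (1993).
\end{thebibliography}

\end{document}
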